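# The spectrum of the closed eight-vertex model and of the antiperiodic dynamical six-vertex model at arbitrary inhomogeneities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum, with multiplicities, of the eight-vertex transfer matrix for every length $N$, all four integrable twists and all inhomogeneities, including the homogeneous XYZ chain. We do the same for the antiperiodic dynamical six-vertex model of odd length. The only hypothesis is that the crossing parameter is not a torsion point of order at most $N$. The eigenvalues correspond bijectively to the solutions of an elliptic Wronskian equation. When no two inhomogeneities differ by the crossing parameter, we also determine the dimension of every eigenspace. In particular, we prove the completeness conjecture of Jiang, Liu, Miao and Tan for even length, and completeness of the homogeneous $T$–$Q$ equation for odd length.

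## 1. Previous results and what is new

Niccoli [1, Theorem 2.3] solved the antiperiodic dynamical six-vertex model for odd $N$, when the inhomogeneities are pairwise distinct and no two differ by the crossing parameter $\eta$. The spectrum is then simple and is the solution set of $N$ quadratic equations. He also showed that it contains the periodic eight-vertex spectrum. The best later results known to me are the following.

* Levy-Bencheton, Niccoli and Terras [2, 3] extended the solution to the twisted eight-vertex chains and the periodic chain of odd length, under the same restriction on the inhomogeneities. This excludes the homogeneous chain. They proved completeness of a homogeneous $T$–$Q$ equation for twisted chains of even length, and left odd length open (see also [6]). Their method does not cover the periodic chain of even length.
* For that chain, Baxter [4] derived the $T$–$Q$ equation, assuming that an auxiliary matrix is invertible. Jiang, Liu, Miao and Tan [5] conjecture that, for the homogeneous chain at generic $\eta$, this equation and one fusion condition give exactly the spectrum. They reformulate the conditions as a Wronskian equation, check the conjecture for $N\le12$, and announce a proof in a companion paper. They leave aside odd length and commensurate $\eta$.
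* For the rational XXX chain, completeness and simplicity of the spectrum are theorems of Mukhin, Tarasov and Varchenko [7], extended in [8].

Theorem 1 removes all conditions on the inhomogeneities, covers all lengths and twists, and gives the multiplicities. The result announced in [5] corresponds to its periodic, even, homogeneous case at generic $\eta$. Theorem 2 is the elliptic counterpart of the simplicity theorem of [7], and it identifies exactly when simplicity fails. Theorem 3 extends the quadratic system and the construction of eigenvectors in [1, 3] to coinciding inhomogeneities. It also settles the odd-length problem and the conjecture of [5].

Several ideas are borrowed. The second solution of the $T$–$Q$ equation comes from [9, 10, 5]. The passage to symmetric functions of the inhomogeneities and the use of socles come from [7, 8]. The product vector of Section 4 is Baxter's [4].

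Two things are not obtained: an exact description when $\eta$ has order at most $N$ (there we prove only Corollary 5), and an eigenvector formula for the periodic chain of even length.

## 2. Statement of the results

### The models

Let $\operatorname{Im}\omega>0$, $\gamma_1=\pi$, $\gamma_2=\pi\omega$ and $\Lambda=\mathbb Z\gamma_1+\mathbb Z\gamma_2$. Write $\theta_k(u)=\theta_k(u|\omega)$ for the Jacobi functions, and $\theta=\theta_1$. Put $f^\pm(u)=f(u\pm\eta/2)$ and $f^{\pm\pm}(u)=f(u\pm\eta)$. Except in Corollary 5, we assume
$$m\eta\notin\Lambda\qquad(m=1,\dots,N).\tag{1}$$

Baxter's $R$-matrix is $R(\lambda)=L(\lambda+\eta/2)$, where
$$L(u)=\frac{\theta(\eta)}2\sum_{k=1}^4\frac{\theta_k(u)}{\theta_k(\eta/2)}\,s_k\otimes s_k,\qquad (s_1,\dots,s_4)=(1,\sigma^z,\sigma^y,\sigma^x).$$
For $K\in\{1,i\sigma^x,i\sigma^y,i\sigma^z\}$, the commuting transfer matrices on $V=(\mathbb C^2)^{\otimes N}$ are
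$$T(u)=T(u;\xi)=\operatorname{tr}_0K_0L_{0N}(u-\xi_N)\cdots L_{01}(u-\xi_1).$$
Translating $u$, we assume $\sum\xi_j=0$. Put $\varphi=\varphi_\xi=\prod_j\theta(u-\xi_j)$. We treat four cases:

* **(E)** $K=1$ and $N=2n$ is even.
* **(O)** $K=1$ and $N$ is odd.
* **(Tw)** $K\ne1$.
* **(D)** $N$ is odd, and $T(u)$ is instead the antiperiodic dynamical six-vertex transfer matrix of [1] at $\lambda=u-\eta/2$, on its $2^N$-dimensional state space $V$. Here we set $K=1$.

The denominators in case (D) are $\theta(k\eta/2)$ with $k$ odd and $|k|\le N$. They are nonzero by (1).

Eigenvalues $t(u)$ and eigenspaces are always joint ones for the family $T(u)$. Put $r=2$ in case (O) and $r=1$ otherwise.

Let $e_1=1$, $e_2=e^{-iN(u+\pi\omega/2)}$, $a_1=\sigma^z$, $a_2=\sigma^x$ and $U_k=a_k^{\otimes N}$. Define signs $\varepsilon_k$ by $Ka_k=\varepsilon_ka_kK$. Let $\Theta^K$ be the $N$-dimensional space of entire functions with
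$$f(u+\gamma_k)=(-1)^N\varepsilon_k\,e_k(u)^2f(u)\qquad(k=1,2),$$
and put $\Theta=\Theta^1$. Then $\varphi\in\Theta$ and $T\in\Theta^K\otimes\operatorname{End}V$.

### The Wronskian equation

For an entire function $F:\mathbb C\to\mathbb C^2$ and a given $G\in SL_2$, put
$$W(F)=\det(GF^+,F^-),\qquad t_F=\det(GF^{++},G^{-1}F^{--}).$$
We use functions satisfying
$$F(u+\gamma_k)=e_k(u)A_kF(u),\qquad \det A_k=(-1)^N\varepsilon_k,\qquad GA_k=\varepsilon_kA_kG,\tag{2}$$
with constant matrices $A_k$. These conditions give $W(F)\in\Theta$ and $t_F\in\Theta^K$.

**Cases (O), (Tw), (D).** For each sign $\nu=\pm1$ choose the matrices as follows.

* If $N$ is odd, take $A_k=\sqrt{\varepsilon_k}\,a_k$, with fixed square roots, and $G=\nu K$.
* If $N$ is even, take $G=i\sigma^x$. For $K=i\sigma^x,i\sigma^y,i\sigma^z$ take respectively $(A_1,A_2)=(\sigma^z,\nu)$, $(\sigma^z,\nu\sigma^z)$, $(\nu,\sigma^z)$.

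Let $\mathcal H_\nu$ be the space of solutions of (2), and let $Y_\nu=(\mathcal H_\nu\setminus0)/\{\pm1\}$. Put $\mathbf Y=Y_+$ in case (O), and $\mathbf Y=Y_+\sqcup Y_-$ in cases (Tw) and (D). In case (O), the first component $Q$ of $F$ determines $F$ and satisfies
$$Q(u+\pi)=Q(u),\qquad Q(u+2\pi\omega)=e^{-2iN(u+\pi\omega)}Q(u).\tag{3}$$

**Case (E).** For $\chi\in\{\pm1\}^2$, let $V_\chi\subset V$ be the subspace where $U_k=\chi_k$. Let $\Theta_\chi$ be the $n$-dimensional space of entire functions with $Q(u+\gamma_k)=\chi_ke_k(u)Q(u)$. Take $G=1$ and $F=(P,Q)$, where
$$P=S+\alpha uQ+\beta Q',\qquad S,Q\in\Theta_\chi,\quad\alpha,\beta\in\mathbb C.\tag{4}$$
Then (2) holds with $A_k$ equal to $\chi_k$ times a unipotent matrix. Both $W(F)=P^+Q^--P^-Q^+$ and $t_F$ depend only on the bivector $P\wedge Q$. Let $Y_\chi$ be the set of nonzero bivectors of this form, and put $\mathbf Y=\bigsqcup_\chi Y_\chi$. A point of $Y_\chi$ is **exceptional** if $\alpha=\beta=0$.

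In every case $W:\mathbf Y\to\Theta\setminus0$ is a finite map (Lemma 3.2). Let $m(y)$ be its local degree at $y$, that is, the number of solutions into which $y$ splits under a small generic change of $W(y)$.

**Theorem 1.** *For every $\xi$, the map $y\mapsto t_y$ is a bijection from $\{y\in\mathbf Y:W(y)=\varphi\}$ onto the set of eigenvalues of $T$. The generalized eigenspace of $t_y$ has dimension $r\,m(y)$. In case (E) it lies in $V_\chi$ when $y\in Y_\chi$.*

Call $\xi$ **regular** if $\xi_i-\xi_j\notin\eta+\Lambda$ for all $i,j$, and entries congruent modulo $\Lambda$ are equal. For the eight-vertex model the second condition is only a normalization, by (9) below. The homogeneous chain $\xi=0$ is regular.

**Theorem 2.** *Let $\xi$ be regular and $W(y)=\varphi$, with $y\in\mathbf Y$. If $y$ is not exceptional, the eigenspace of $t_y$ has dimension $r$. If $y$ is exceptional, it has dimension $2$ while $m(y)\ge4$, so $T$ is not diagonalizable.*

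Exceptional points do occur. For $N=4$ and $\xi=\frac\pi2(0,1,\omega,-1-\omega)$, the function $\varphi$ is proportional to $W(\theta_1^2\wedge\theta_4^2)$.

Consider now the fusion condition and Baxter's equation:
$$(t^+t^--\varphi^{++}\varphi^{--})/\varphi\ \text{ is entire},\tag{F}$$
$$tQ=\varphi^+Q^{--}+\varphi^-Q^{++}.\tag{TQ}$$
For distinct $\xi_j$, condition (F) is the quadratic system of [1, 3].

Let $\vartheta_1,\dots,\vartheta_N$ be a basis of $\Theta^K$. Let $\delta_1,\dots,\delta_N$ be the functionals $f\mapsto f^{(k)}(x)$, where $x$ runs over the distinct $\xi_j$ and $k$ is less than the multiplicity of $x$.

**Theorem 3.** *Let $\xi$ be regular and $t\in\Theta^K$.*

1. *In cases (D) and (Tw), $t$ is an eigenvalue if and only if (F) holds.*
2. *In case (O), $t$ is an eigenvalue if and only if (F) holds and (TQ) has a nonzero entire solution satisfying (3).*
3. *In case (E), $t$ is an eigenvalue on $V_\chi$ if and only if (F) holds and (TQ) has a nonzero solution in $\Theta_\chi$.*
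4. *In cases (D), (Tw) and (O), the eigenspace of an eigenvalue $t$ is the image of the following determinant of commuting operators:*
$$\Delta_t=\det\big[\delta_i(T^+\vartheta_j^-+\vartheta_j^+t^-)\big]_{i,j=1}^N.$$

Part 3 at $\xi=0$ is the conjecture of [5], with genericity replaced by (1).

**Corollary 4.** *Consider a homogeneous eight-vertex chain with $\omega\in i\mathbb R_{>0}$ and $\eta\in\mathbb R\cup i\mathbb R$. Then $W(y)=\theta^N$ has exactly $2^N/r$ solutions in $\mathbf Y$, all simple, and $T$ has exactly $2^N/r$ distinct eigenvalues.*

**Corollary 5.** *For every $\eta\notin\Lambda$, every $N$ and every $\xi$, each eigenvalue of the periodic eight-vertex model satisfies (TQ) with an entire $Q\ne0$. One can take $Q$ in some $\Theta_\chi$ if $N$ is even, and satisfying (3) if $N$ is odd.*

## 3. The Wronski map

For any $F$ and $G$, with $\varphi=W(F)$ and $t=t_F$, we have
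$$tF=\varphi^+G^{-1}F^{--}+\varphi^-GF^{++},\tag{5}$$
$$t^+t^--\varphi^{++}\varphi^{--}=\varphi\,\det\big(G^3F(u+\tfrac32\eta),F(u-\tfrac32\eta)\big).\tag{6}$$
The first is the linear relation among the three vectors $G^{-1}F^{--}$, $F$, $GF^{++}$. The second is the Plücker relation for the four vectors $G^jF(u+(j-\frac32)\eta)$, $0\le j\le3$.

Put $w(u)=\exp\big(N(\operatorname{Im}u)^2/(2\pi\operatorname{Im}\omega)\big)$, so that $w(u+\gamma_k)=|e_k(u)|w(u)$. Call an entire function *tempered* if it is bounded by $w(u)$ times a polynomial in $|u|$. The elements of $\mathcal H_\nu$ and the solutions of (3) are tempered. So are the elements of
$$\mathcal P=\Theta_\chi\oplus u\Theta_\chi\oplus\{Q':Q\in\Theta_\chi\}.$$
This sum is direct, as one sees by shifting a linear relation first by $\pi$ and then by $\pi\omega$.

**Lemma 3.1.** *Let $F,\tilde F$ be tempered, let $G,\tilde G\in SL_2$ satisfy $G^4=\tilde G^4=1$, and suppose $\varphi=W(F)\in\Theta\setminus0$. Suppose that $\tilde F$ satisfies (5) with this $\varphi$, with $t=t_F$, and with $\tilde G$ in place of $G$. Then $\tilde F=CF$ for a constant matrix $C$ with $\tilde GC=CG$. If $F$ and $\tilde F$ satisfy (2) with $(A_k,G)$ and $(\tilde A_k,\tilde G)$, then also $\tilde A_kC=CA_k$.*

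*Proof.* Form the matrices $\Phi=(GF^+,F^-)$ and $\tilde\Phi=(\tilde G\tilde F^+,\tilde F^-)$. By (5), the same invertible meromorphic matrix $D$ satisfies
$$G\Phi(u+\eta)=\Phi(u)D(u),\qquad\tilde G\tilde\Phi(u+\eta)=\tilde\Phi(u)D(u).$$
Hence $C=\tilde\Phi\Phi^{-1}$ obeys $C(u+\eta)=\tilde G^{-1}C(u)G$. Its set of poles is invariant under translation by $\eta$ and lies in the zero set of $\det\Phi=\varphi$. By (1), an $\eta$-orbit contains more than $N$ points modulo $\Lambda$. So $C$ is entire.

The entries of $\varphi C$ are sums of products $f^+g^-$ with $f,g$ tempered, and $w^+w^-$ is a constant multiple of $w^2$. The function $|\varphi|/w^2$ is $\Lambda$-periodic. Thus $C$ has polynomial growth outside small discs around the zeros of $\varphi$, and everywhere by the maximum principle. It is a $4\eta$-periodic polynomial, hence constant.

Finally, $E=\tilde A_kC-CA_k$ kills all values of $F$ and satisfies $EG=\varepsilon_k\tilde GE$. So $E\Phi=0$, and $E=0$. ∎

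We next describe the varieties $Y_\nu$ and $Y_\chi$.

The space $\mathcal H_\nu$ has dimension $N$. For even $N$ it is the sum of two spaces of theta functions of order $N/2$. For odd $N$ the first component identifies it with a space of theta functions of order $N$ for the lattice $\pi\mathbb Z+2\pi\omega\mathbb Z$. The map $F\mapsto F\otimes F$ identifies the manifold $Y_\nu$ with a punctured Veronese cone.

Each triple $(A_1,A_2,G)$ is irreducible, since two of its members anticommute. The triples for $\nu=\pm1$ are not conjugate, since some word in the three matrices is a scalar that changes sign with $\nu$.

In case (E), identify $P\wedge Q\in\bigwedge^2\mathcal P$ with
$$(S\wedge Q,\ \alpha\,Q\otimes Q,\ \beta\,Q\otimes Q).\tag{7}$$
For fixed $[Q]\in\mathbb P(\Theta_\chi)$, these elements form the fibre of the vector bundle
$$\mathcal F=\big(\Theta_\chi/\mathcal O(-1)\big)\otimes\mathcal O(-1)\ \oplus\ \mathcal O(-2)^{\oplus2}$$
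of rank $n+1$. Let $X$ be the complement of its zero section. It is a connected manifold of dimension $N$, with a proper surjection $\rho:X\to Y_\chi$. At a non-exceptional point, $[Q]$ is recovered holomorphically from (7). There $\rho$ is an isomorphism and $Y_\chi$ is smooth.

**Lemma 3.2.** *The map $W$ has no zeros on $Y_\nu$ or $Y_\chi$. It is a finite map onto $\Theta\setminus0$, of degree $d=2^{N-1}$ on $Y_\nu$ and $d=2^{N-2}$ on $Y_\chi$.*

*Proof.* Suppose $0\neq F\in\mathcal H_\nu$ and $W(F)=0$. The induced map $f:\mathbb C\to\mathbb P^1$ satisfies $f(u+\gamma_k)=A_kf(u)$ and $f(u+\eta)=G^{-1}f(u)$. It is nonconstant by irreducibility. It is also $2\Lambda$-periodic, so it has a critical point. Its critical set is $\eta$-invariant and lies in the zero set of $\det(F',F)$, a nonzero theta function of order $N$. This contradicts (1).

Suppose $W(P\wedge Q)=0$ with $Q\ne0$. Then $f=P/Q$ is $\eta$-periodic, so by (1) it has no poles. Its derivative is elliptic by (4). Hence $f$ is affine, and therefore constant. Thus $P\wedge Q=0$.

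Each of our varieties is the punctured cone over an irreducible projective variety of dimension $N-1$. The map $W$ is linear on the ambient space, and we have shown that its kernel misses the punctured cone. So $W$ is finite, and its degree is the degree of the projective variety. The Veronese variety has degree $2^{N-1}$.

For $Y_\chi$, the degree is the Segre number $\int c(\mathcal F)^{-1}$ [11, §3.1], because $\rho$ is birational. If $h$ is the hyperplane class, then $c(\mathcal F)=(1-h)^n(1-2h)$. Therefore
$$d=[h^{n-1}]\frac1{(1-h)^n(1-2h)}=\sum_{k=0}^{n-1}\binom{n-1+k}k2^{n-1-k}=4^{n-1}.$$
The last equality says that a fair coin shows $n$ heads before $n$ tails with probability $1/2$. ∎

**Lemma 3.3.** *The map $y\mapsto(W(y),t_y)$ is a closed embedding of $Y_+\sqcup Y_-$, respectively of $\bigsqcup_\chi Y_\chi$, into $(\Theta\setminus0)\times\Theta^K$.*

*Proof.* The map is finite, so it suffices to check injectivity on points and on Zariski tangent spaces.

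Let $F$ and $\tilde F$ have the same image. Lemma 3.1 gives $\tilde F=CF$, where $C$ intertwines the two triples of matrices. Equality of the Wronskians gives $\det C=1$. In case (E), the signs $\chi$ and the bivectors therefore agree. In the other cases the signs $\nu$ agree, and $C=\pm1$ by Schur's lemma.

A tangent vector at $F$ is represented by some $\dot F\in\mathcal H_\nu$ or $\dot F\in\mathcal P^2$. In case (E) this holds at every point, because $Y_\chi$ lies in the manifold of nonzero decomposable bivectors. Suppose $\dot W=\dot t=0$. Differentiating (5) shows that $\dot F$ solves (5). So $\dot F=CF$ with $CG=GC$, and $\dot W=0$ gives $\operatorname{tr}C=0$.

In case (E) the tangent vector is $(\operatorname{tr}C)P\wedge Q=0$. In the other cases $C$ commutes with the triple, so it is scalar, hence zero. ∎

For a smooth point $y$ with $W(y)=\varphi$, let $\mathcal A_y$ be the quotient of its analytic local ring $\mathcal O_y$ by the $N$ coordinates of $W-\varphi$. This is a complete intersection algebra of vector space dimension $m(y)$.

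**Lemma 3.4.** *Outside case (E), let $\xi$ be regular. Put $f_i(t)=\delta_i(t^+t^--\varphi^{++}\varphi^{--})$. Then $y\mapsto t_y$ induces an isomorphism*
$$\mathbb C[\Theta^K]/(f_1,\dots,f_N)\ \cong\prod_{y\in Y_+\sqcup Y_-,\ W(y)=\varphi}\mathcal A_y.\tag{8}$$
*In particular, these $t_y$ are exactly the solutions of (F).*

*Proof.* We first show that the quadrics $f_i$ have no common zero at infinity. Such a zero would be a nonzero $t\in\Theta^K$ with $\varphi$ dividing $t^+t^-$. By regularity, no $\xi_i+\eta/2$ is congruent to a $\xi_j-\eta/2$. So the $N$ zeros of $t$, counted with multiplicity, are $\xi_j+\kappa_j\eta/2$ for some signs $\kappa_j$.

The sum of the zeros of $t$ lies in $\frac12\Lambda$, and it lies in $\Lambda$ only if $K=1$. By (1) we get $\sum\kappa_j=0$. Then $N$ is even and $K=1$, which is excluded.

By Bézout's theorem, the left side of (8) has dimension $2^N$. So does the right side, by Lemma 3.2. The map from $\mathbb C[\Theta^K]$ to the right side is onto by Lemma 3.3. It kills the $f_i$, by (6) applied with coefficients in $\mathcal A_y$. ∎

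The next lemma takes the place of Lemma 3.4 in case (E). For $\xi=0$ and generic $\eta$, compare [5].

**Lemma 3.5.** *In case (E), let $\xi$ be regular. If $t\in\Theta$ and $0\ne Q\in\Theta_\chi$ satisfy (F) and (TQ), then $t=t_y$ for some $y\in Y_\chi$ with $W(y)=\varphi$.*

*Proof.* Fix $x\in\mathbb C$. For a function $f$, write $f_k$ for the germ of $f(x+k\eta+z)$ at $z=0$. Consider meromorphic solutions of the recurrence
$$t_kp_k=\varphi_{k+1/2}\,p_{k-1}+\varphi_{k-1/2}\,p_{k+1}.$$
Suppose $\varphi_{k-1/2}$ is a unit and $p_{k-1},p_k$ are holomorphic. Then $p_{k+1}$ is holomorphic. By (F), so is
$$p_{k+2}=\frac1{\varphi_{k-1/2}}\Big(\frac{t_kt_{k+1}-\varphi_{k-1/2}\,\varphi_{k+3/2}}{\varphi_{k+1/2}}\,p_k-t_{k+1}p_{k-1}\Big).$$
By regularity, one of $\varphi_{k+1/2}$, $\varphi_{k+3/2}$ is a unit, so this step can be iterated. The same argument works backwards. Hence the whole solution is holomorphic.

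Choose $k$ with $\varphi_{k-1/2}$ a unit. One of $Q_{k-1},Q_k$ is a unit. Otherwise the previous paragraph, applied to $(Q_j/z)_j$, would make $Q$ vanish on a whole $\eta$-orbit, contrary to (1).

We can therefore choose holomorphic $p_{k-1},p_k$ with $p_kQ_{k-1}-p_{k-1}Q_k=\varphi_{k-1/2}$, and extend them to a holomorphic solution. The recurrence propagates this identity to all indices. In terms of the elliptic function $g=\varphi/(Q^+Q^-)$, it reads
$$g_{j+1/2}=p_{j+1}/Q_{j+1}-p_j/Q_j\qquad(j\in\mathbb Z).$$

Let $\pi_x$ be the principal part of $p_0/Q_0$. Its order is at most that of the zero of $Q$ at $x$. It equals the principal part of $\sum_{j=1}^mg_{1/2-j}$ for any $m\ge0$ with $Q(x-m\eta)\ne0$. So it is independent of all choices and is $\Lambda$-periodic in $x$. Moreover, $\pi_{x+\eta}-\pi_x$ is the principal part of $g_{1/2}$.

Choose $\beta$ so that $n\beta$ is the sum of the residues of the $\pi_x$ over $\mathbb C/\Lambda$. Then some function $f=S/Q+\beta Q'/Q$ with $S\in\Theta_\chi$ has exactly these principal parts. The function $g-f^++f^-$ is elliptic and entire, so it is a constant $\alpha\eta$.

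Thus $P=(f+\alpha u)Q$ has the form (4), and $W(P\wedge Q)=\varphi$. Comparing (5) with (TQ) gives $t=t_{P\wedge Q}$. ∎

## 4. Properties of the transfer matrices

Let $\mathsf P$ be the flip of $\mathbb C^2\otimes\mathbb C^2$. The definition of $L$ gives
$$L(u+\gamma_k)=\frac{\theta(u+\gamma_k)}{\theta(u)}\,a_kL(u)a_k,\tag{9}$$
where $a_k$ may act on either factor. It also gives
$$L(\tfrac\eta2)=\theta(\eta)\mathsf P,\quad L(-\tfrac\eta2)=\theta(\eta)(\mathsf P-1),\quad L^{\mathsf t}=L,\quad\sigma_0^yL(u)^{\mathsf t_0}\sigma_0^y=-L(-u).\tag{10}$$
The left side of the last identity is the adjugate of $L(u)$ in the auxiliary factor.

For the eight-vertex model we quote [3, Proposition 2.1] (for $K=1$, the first identity is in [1]). In our normalization it states
$$\begin{aligned}T(\xi_j+\tfrac\eta2)\,T(\xi_j-\tfrac\eta2)&=\varphi(\xi_j+\eta)\,\varphi(\xi_j-\eta),\\ \prod_jT(\xi_j+\tfrac\eta2)&=K^{\otimes N}\prod_j\varphi(\xi_j+\eta).\end{aligned}\tag{11}$$

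The exchange operators $\check R_j(\lambda)=\mathsf P_{j,j+1}R_{j,j+1}(\lambda)/\theta(\lambda+\eta)$ satisfy the braid form of the Yang–Baxter equation. They also satisfy $\check R_j(\lambda)\check R_j(-\lambda)=1$ and $\check R_j(0)=1$. If $\xi'$ is $\xi$ with entries $j$ and $j+1$ interchanged, the Yang–Baxter equation gives
$$\check R_j(\xi_j-\xi_{j+1})\,T(u;\xi)=T(u;\xi')\,\check R_j(\xi_j-\xi_{j+1}).\tag{12}$$
At regular $\xi$ these operators are holomorphic and invertible.

In case (D), replace $R(\lambda)$ by the dynamical matrix $R^{\mathsf{(6VD)}}(\lambda\,|\,\tau+\eta\sum_{a<j}\sigma_a^z)$ of [1]. It commutes with $\tau$ and with the total spin, so $\check R_j$ acts on $V$. It equals $\theta(\eta)\mathsf P$ at $\lambda=0$. Unitarity and the dynamical Yang–Baxter equation give all the properties in the previous paragraph.

**Lemma 4.1.** *In case (O), some eigenvalue admits a nonzero tempered solution of (TQ). In case (E), if the $\xi_j$ are distinct modulo $\Lambda$, then for each $\chi$ some eigenvalue on $V_\chi$ admits a nonzero solution in $\Theta_\chi$.*

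*Proof.* The vector $\psi(v)=(\theta_3(v|2\omega),\theta_2(v|2\omega))$ is even in $v$ and never zero. It satisfies $\psi(v+\pi)=\sigma^z\psi(v)$ and $\psi(v+\pi\omega)=e^{-i(v+\pi\omega/2)}\sigma^x\psi(v)$. With $b=\psi(\eta/2)$, we claim that
$$L(v)\,b\otimes\psi(v)=\theta(v+\tfrac\eta2)\,b\otimes\psi(v-\eta).$$
By (9), both sides have the same quasi-periodicity. By (10), they agree at $v=\pm\eta/2$. Each coordinate of the difference is thus a theta function of order $3$ for $\pi\mathbb Z+2\pi\omega\mathbb Z$ with four zeros, and the claim follows.

The claim at $-v$ and the adjugate identity in (10) give, for $x\in\mathbb C^2$,
$$\det\nolimits_0\big(b,\,L(v)\,x\otimes\psi(v)\big)=\theta(v-\tfrac\eta2)\det(b,x)\,\psi(v+\eta).$$
So, in an auxiliary basis beginning with $b$, the vector-valued matrix $L(v)\psi(v)$ is triangular. Its diagonal entries are $\theta^+\psi^{--}$ and $\theta^-\psi^{++}$. For $\Psi(u)=\bigotimes_j\psi(u-\xi_j)$ we obtain
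$$T\Psi=\varphi^+\Psi^{--}+\varphi^-\Psi^{++},\qquad\Psi(u+\gamma_k)=e_k(u)U_k\Psi(u).$$

In case (E), we replace $\Psi$ by its projection to $V_\chi$, after checking that this projection is nonzero. Take a spin configuration $s$ with $U_1=\chi_1$, and let $\bar s$ be the opposite configuration. The $s$-coordinate of the projection is $\frac12(\Psi_s+\chi_2\Psi_{\bar s})$. The ratio $\Psi_s/\Psi_{\bar s}$ is a product of $N$ factors, the $j$-th of which has its zeros and poles exactly on $\xi_j+\pi/2+\Lambda$. So the ratio is not constant, and the coordinate is not identically zero.

Let $V'$ be the smallest $T$-invariant subspace containing all $\Psi(u)$. Choose a joint eigenvector $\ell$ in its dual, with eigenvalue $t$. Then $t$ is an eigenvalue on $V'$. Since $\ker\ell$ is a proper invariant subspace, $Q=\ell(\Psi)$ is nonzero, and it has the required properties. ∎

## 5. Proof of Theorem 1

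Let $B^\circ\subset\Theta\setminus0$ consist of those $\varphi$ whose zeros are simple, with no two differing by $\eta$, and over which all the $Y_\nu$ or $Y_\chi$ are smooth unramified coverings. Its complement is a proper analytic cone. Write $\varphi\in B^\circ$ as $c\varphi_\xi$, and put $T_\varphi=cT(\cdot\,;\xi)$. The pair $(c,\xi)$ gives local coordinates on $B^\circ$.

We first prove the theorem on $B^\circ$, together with diagonalizability. In case (D), [1, Theorem 2.3] says that the eigenvalues are the solutions of (F). By Lemma 3.4, these are the $2^N$ distinct functions $t_y$.

In the other cases, split $V$ into $T$-invariant *sectors*. These are the spaces $V_\chi$ in case (E), the eigenspaces of $U_1$ in case (O), and the eigenspaces of $K^{\otimes N}$ in case (Tw). Each sector has dimension $d$, the degree in Lemma 3.2.

The spectrum of $T_\varphi$ on a sector depends only on $\varphi$. Indeed, $\xi$ is determined up to permutations and moves $(\xi_i,\xi_j)\mapsto(\xi_i+\gamma_k,\xi_j-\gamma_k)$. By (12) and (9), these conjugate $T_\varphi$ by operators that preserve the sectors.

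**Claim.** Let $V'$ be a sector and $Y$ one of the $Y_\nu$ or $Y_\chi$. Suppose that, for all $\varphi$ in a set of positive measure, some $t_y$ with $y\in Y$ and $W(y)=\varphi$ is an eigenvalue on $V'$. Then for all $\varphi\in B^\circ$, the spectrum on $V'$ consists of exactly these $d$ functions $t_y$, each with multiplicity one.

To see this, note that $Y\cap W^{-1}(B^\circ)$ is a connected manifold, since $Y$ is irreducible. The condition that $t_y$ is an eigenvalue of $T_{W(y)}$ on $V'$ is a rank condition, so it defines a closed analytic subset. This subset has positive measure, so it is the whole manifold. By Lemma 3.3 we get $d$ distinct eigenvalues on a space of dimension $d$, which proves the claim.

On $B^\circ$ every eigenvalue satisfies (F), by (11). We now apply the claim.

* In case (E), Lemmas 4.1 and 3.5 verify its hypothesis for $V_\chi$ and $Y_\chi$.
* In case (Tw), Lemma 3.4 verifies its hypothesis for each sector and at least one $\nu$. By the second identity in (11), the two sectors have no common eigenvalue. So they correspond to different signs $\nu$.
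* In case (O), each sector again corresponds to some $\nu$. The operator $U_2$ commutes with $T$ and interchanges the sectors, so the sign is the same for both. Take $t=t_F$ and $Q$ from Lemma 4.1. Lemma 3.1, with $\tilde F=(Q,0)$ and $\tilde G=1$, gives $C\ne0$ with $C=\nu C$. Hence $\nu=+1$.

Thus, for every linear functional $\ell$ on $\Theta^K$ and a dense set of $\xi$,
$$\det\big(z-\ell(T)\big)=\prod_{y\in\mathbf Y,\ W(y)=\varphi_\xi}\big(z-\ell(t_y)\big)^{r\,m(y)}.$$
In case (E) this holds sector by sector. The left side is continuous in $\xi$. So is the right side, because $W$ is finite and $m(y)$ is its local degree. The identity therefore holds for all $\xi$.

The $t_y$ are distinct by Lemma 3.3. Choosing $\ell$ injective on the finite set consisting of the eigenvalues and the $t_y$ proves the theorem. ∎

## 6. Proof of Theorem 2

Fix a regular $\xi^0$ and put $\varphi_0=\varphi_{\xi^0}$. By (12), we may assume that equal entries of $\xi^0$ are adjacent. Let $\mathfrak S$ be its stabilizer in the symmetric group.

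**Step 1: a holomorphic family in $\varphi$.** Products of exchange operators give matrices $c_g(\xi)$, for $g\in\mathfrak S$, that are holomorphic near $\xi^0$. By the braid and unitarity relations they are well defined and satisfy
$$c_g(\xi)T(\xi)=T(g\xi)c_g(\xi),\qquad c_{gh}(\xi)=c_g(h\xi)c_h(\xi),\qquad c_g(\xi^0)=1.$$
The matrix $\Omega=\sum_gc_g$ is invertible near $\xi^0$, and $\Omega(h\xi)c_h(\xi)=\Omega(\xi)$. Hence $\Omega T\Omega^{-1}$ is an $\mathfrak S$-invariant function of $\xi$.

Write $\varphi$ near $\varphi_0$ as $c\varphi_\xi$, with $\xi$ near $\xi^0$. By the Weierstrass preparation theorem, the elementary symmetric functions of each cluster of zeros are holomorphic in $\varphi$, and so is $c$. Therefore
$$\tilde T_\varphi=c\,\Omega T\Omega^{-1}$$
is holomorphic on a neighbourhood $B$ of $\varphi_0$ in $\Theta$. It equals $T(\xi^0)$ at $\varphi_0$.

**Step 2: a module over $\mathbf Y$.** Let $\mathcal O$ be the local ring of $B$ at $\varphi_0$, and put $M=\mathcal O\otimes V$. Let the linear coordinates on $\Theta^K$ act on $M$ by the corresponding coefficients of $\tilde T$. This makes $M$ a module over $\mathcal O[\Theta^K]$.

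By Lemma 3.3 and Nakayama's lemma, the map
$$\mathcal O[\Theta^K]\to\prod_{y\in\mathbf Y,\ W(y)=\varphi_0}\mathcal O_y$$
is onto. An element of its kernel acts as zero over $B^\circ$, where $\tilde T$ is diagonalizable with eigenvalues $t_y$. By density it acts as zero on $M$.

So $M=\bigoplus_yM_y$, where $M_y$ is a finite $\mathcal O_y$-module. Each $M_y$ is free over $\mathcal O$ and hence has depth $N$. Its fibre at $\varphi_0$ is the generalized eigenspace of $t_y$.

**Step 3: non-exceptional points.** Here $\mathcal O_y$ is a regular local ring of dimension $N$. By the Auslander–Buchsbaum formula, $M_y$ is free over it. By Theorem 1 its rank is $r$. Thus
$$\text{the generalized eigenspace of }t_y\ \cong\ \mathcal A_y^{\oplus r}.\tag{13}$$
The eigenspace is the subspace killed by the maximal ideal of $\mathcal A_y$. A complete intersection algebra has a one-dimensional socle [12, §2.3]. So the eigenspace has dimension $r$.

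**Step 4: exceptional points.** We are now in case (E). We first show that $M$ is self-dual.

Since $L^{\mathsf t}=L$, reversal of the tensor factors conjugates $T(\xi_1,\dots,\xi_N)^{\mathsf t}$ to $T(\xi_N,\dots,\xi_1)$. Together with (12), this gives an invertible holomorphic matrix $J(\xi)$ near $\xi^0$ with $J\tilde T=\tilde T^{\mathsf t}J$. Averaging $J$ over $\mathfrak S$ preserves both this relation and the value $J(\xi^0)$. So we may take $J$ holomorphic in $\varphi$, and
$$M\cong\operatorname{Hom}_{\mathcal O}(M,\mathcal O)\tag{14}$$
as $\mathcal O[\Theta^K]$-modules.

Let $y=Q_1\wedge Q_2$ be exceptional. Then $\Gamma=\rho^{-1}(y)$ is the projective line of the plane spanned by $Q_1,Q_2$. Project to the first entry of (7), which ranges over a manifold of dimension $N-3$. Over a small ball $B'\subset\mathbb C^{N-3}$, this identifies
$$X\ \text{ with }\ B'\times\operatorname{Tot}\big(\mathcal O_{\mathbb P^1}(-2)^{\oplus2}\big),\qquad Y_\chi\ \text{ with }\ B'\times\mathcal C.$$
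Here $\mathcal C=\{(\alpha\,q\otimes q,\beta\,q\otimes q):q\in\mathbb C^2\}$ is the cone over $\mathbb P^1\times\mathbb P^1$ embedded by $\mathcal O(2,1)$, a surface of degree $4$. The local degree of a finite map to a manifold is at least the multiplicity of the source. Hence $m(y)\ge4$.

Let $\mathcal M$ be the coherent sheaf near $y$ defined by $\tilde T$, with stalk $M_y$. By the argument of Step 3, it is a line bundle on the smooth locus. The sheaf $\mathcal N=(\rho^*\mathcal M)^{**}$ is reflexive of rank one on a manifold, so it is a line bundle.

The sheaf $\mathcal M$ has depth $N$, and the singular locus has codimension $3$. The preimage of that locus in $X$ has codimension $2$. So sections of $\mathcal M$ and of $\mathcal N$ extend uniquely across these loci [13], and $\mathcal M=\rho_*\mathcal N$.

Write $\mathcal K$ for the canonical bundle. Duality for the finite map $W$ identifies the right side of (14), on the smooth locus, with $\mathcal M^{-1}\otimes\mathcal K$. Hence $\mathcal N^{\otimes2}\cong\mathcal K_X$ outside codimension $2$, and therefore near all of $\Gamma$.

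The conormal bundle of $\Gamma$ is $\mathcal E=\mathcal O_\Gamma^{\oplus(N-3)}\oplus\mathcal O_\Gamma(2)^{\oplus2}$. Adjunction gives $\deg\mathcal K_X|_\Gamma=-2+4=2$. Consequently
$$\mathcal N|_\Gamma\cong\mathcal O_\Gamma(1).$$

All the groups $H^1(\Gamma,\operatorname{Sym}^k\mathcal E\otimes\mathcal O_\Gamma(1))$ vanish. By the theorem on formal functions [13], the completion of $M_y$ has a complete filtration with successive quotients
$$H^0(\Gamma,\operatorname{Sym}^k\mathcal E\otimes\mathcal O_\Gamma(1)),\qquad k\ge0.$$
The coordinates on $B'$ and the six linear coordinates on $\mathcal C$ show that the maximal ideal $\mathfrak m_y$ maps onto $H^0(\Gamma,\mathcal E)$. Multiplication of sections of nonnegative line bundles on $\mathbb P^1$ is surjective. So the quotient with $k=0$ generates all the others, and
$$M_y/\mathfrak m_yM_y\cong H^0(\Gamma,\mathcal O_\Gamma(1))\cong\mathbb C^2.$$
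The dual of this space is the $t_y$-eigenspace of $T^{\mathsf t}$. Since $J$ conjugates $T$ to $T^{\mathsf t}$, the eigenspace of $T$ also has dimension $2$. ∎

## 7. Proofs of Theorem 3 and the corollaries

**Proof of Theorem 3.** The conditions in parts 1–3 are necessary by Theorem 1, (5) and (6). Sufficiency follows from Theorem 1 together with Lemma 3.4 for part 1, and with Lemma 3.5 for part 3. For part 2, Lemma 3.4 gives $t=t_y$ with $y\in Y_\nu$. Lemma 3.1, applied to $\tilde F=(Q,0)$ and $\tilde G=1$, forces $\nu=+1$.

For part 4, write $t=\sum t_j\vartheta_j$, and let $x=\sum x_j\vartheta_j$ be a variable element of $\Theta^K$. Since $f_i(t)=0$,
$$f_i(x)=\delta_i(x^+x^--t^+t^-)=\sum_j\delta_i(x^+\vartheta_j^-+\vartheta_j^+t^-)\,(x_j-t_j).$$
For a zero-dimensional complete intersection written as $f_i=\sum_jc_{ij}(x_j-t_j)$, the element $\det(c_{ij})$ generates the socle of the local algebra at $t$ [12, §2.3]. By Cramer's rule it is killed by every $x_j-t_j$, so it vanishes in the other local factors of (8). This element acts on $V$ as $\Delta_t$. By (13), its image is exactly the eigenspace. ∎

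**Proof of Corollary 4.** For $\xi=0$, (10) gives $T(u)^{\mathsf t}=\pm T(-u)$. For $u$ on the line $\mathbb R\eta$, the matrix $T(u)$ is a scalar multiple of a real matrix. Its adjoint is then proportional to $T(-u)$, so $T(u)$ is normal.

These operators span the same space as the whole family, so $T$ is diagonalizable. By Theorems 1 and 2, no solution is exceptional and every $m(y)$ equals $1$. ∎

**Proof of Corollary 5.** Choose $\eta_m\to\eta$ satisfying (1). The joint spectrum of commuting matrices varies continuously. So a given eigenvalue $t$ is a limit of eigenvalues $t^{(m)}$ at $\eta_m$.

By Theorem 1 and (5), each $t^{(m)}$ has a nonzero solution $Q^{(m)}$ of (TQ) in one of the stated spaces. There are finitely many of these spaces, and they are finite-dimensional and independent of $\eta$. Normalize $\|Q^{(m)}\|=1$ and pass to a convergent subsequence. Its limit is a nonzero solution of (TQ) for $t$. ∎
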